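\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Short proofs on the range of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a L\'evy process $\xi$ drifting to $+\infty$, and let $\Phi_\xi$ send the law of an independent L\'evy process $\eta$ to that of $\int_0^\infty e^{-\xi_{s-}}\,d\eta_s$. Behme, Lindner and Maejima proved that the range of $\Phi_\xi$ is weakly closed and that $\Phi_\xi^{-1}$ is continuous when it exists. We derive this from one stopping argument and one integration by parts, without estimating characteristic triplets. We also give short proofs of their description of the support and of their criterion for positive laws in the range.
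\end{abstract}

\section{Introduction}

Let $\xi$ and $\eta$ be independent real L\'evy processes with $\xi_t\to+\infty$ a.s., and put
\[
I_t:=\int_{(0,t]}e^{-\xi_{s-}}\,d\eta_s,\qquad t\ge0 .
\]
If $I_t$ has an almost sure finite limit $V$ as $t\to\infty$, then $V$ is called the \emph{exponential functional} of $(\xi,\eta)$. Its law is the stationary law of the associated generalized Ornstein--Uhlenbeck process \cite{LM}. Erickson and Maller \cite[Theorem 2]{EM} determined when the limit exists. Unless $\eta\equiv0$, its existence forces $\xi_t\to+\infty$, so our assumption on $\xi$ is no restriction. Surveys of the case $\eta_t=t$ are \cite{BY,MS}.

We keep $\xi$ fixed and write $\law(X)$ for the law of $X$. Let $D_\xi$ be the set of laws $\law(\eta_1)$ for which $V$ exists, and define
\[
\Phi_\xi(\law(\eta_1)):=\law(V),\qquad R_\xi:=\Phi_\xi(D_\xi).
\]
Let $\Phi_\xi^+$ be the restriction of $\Phi_\xi$ to the set $D_\xi^+$ of laws in $D_\xi$ carried by $[0,\infty)$, and let $R_\xi^+:=\Phi_\xi(D_\xi^+)$.

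Injectivity and continuity of $\Phi_\xi$ were studied by Behme and Lindner \cite{BL}. The central result of Behme, Lindner and Maejima \cite[Theorem 2]{BLM} is that $R_\xi$ and $R_\xi^+$ are weakly closed and that the inverse mappings are continuous. The difficult step is to pass from tightness of the functionals to tightness of the integrators. In \cite{BLM} this is done by checking five conditions on the characteristic triplets, using four concentration inequalities and the generator equation from \cite{BL}. The limit is then identified by means of the proof of a continuity theorem in \cite{BL} and the stationarity theorem of \cite{LM}. We know of no other proof of the full statement.

The purpose of this note is to prove that theorem with none of these tools. Stopping at a first passage time shows that tightness of $V$ implies tightness of $\sup_t|I_t|$. Integration by parts gives
\[
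\eta_1=e^{\xi_1}I_1-\int_0^1I_{s-}\,d(e^{\xi_s}),
\]
and since the integrator here does not depend on $\eta$, tightness of $\eta_1$ follows. The bound on $\sup_t|I_t|$ also yields convergence of the limiting integral. The ingredients are classical. The stopping argument is of the L\'evy--Ottaviani type, and splitting $V$ at a passage time underlies the ruin formulas of Harrison \cite{Har} and Paulsen \cite{Pau}. For deterministic $\xi$, integration by parts is a standard way to handle such integrals, see Jurek and Vervaat \cite{JV}.

The closedness theorem is proved in Section \ref{S3}, which can be read directly after this introduction. Sections \ref{S2} and \ref{S4} treat the two other general theorems of \cite{BLM}, on the support of $\law(V)$ and on membership in $R_\xi^+$. Theorems \ref{thm-support}--\ref{thm-positive} are numbered as in \cite{BLM}. The statements are due to those authors, and no result of their paper is used in the proofs.

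For a L\'evy process $X$ we write $(\gamma_X,\sigma_X^2,\nu_X)$ for its triplet with respect to the truncation $y\one_{|y|\le1}$, and $Ee^{iuX_1}=e^{\Psi_X(u)}$. For a subordinator we also write $Ee^{-uX_1}=e^{\psi_X(u)}$. Put $I^*:=\sup_{t\ge0}|I_t|$ and $M:=\sup_{t\ge0}e^{-\xi_t}$, so that $M<\infty$ a.s. Two standard identities will be used throughout. First, for a bounded stopping time $\tau$ the strong Markov property gives
\begin{equation}\label{eq-split}
I_{\tau+t}=I_\tau+e^{-\xi_\tau}I'_t\quad(t\ge0),\qquad V=I_\tau+e^{-\xi_\tau}V',
\end{equation}
where $I'$ is a copy of $I$ independent of the past up to $\tau$, and $V'=\lim_tI'_t$. Only the second equality requires that $V$ exist. Second, given $\xi$ the integrand in $I$ is deterministic, so for real step functions $h$ of bounded support
\begin{equation}\label{eq-cond}
E\Big[\exp\Big(i\int_0^\infty h(s)\,dI_s\Big)\,\Big|\,\xi\Big]
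=\exp\Big(\int_0^\infty\Psi_\eta\big(h(s)e^{-\xi_s}\big)\,ds\Big)
\end{equation}
(see e.g.\ \cite[Section 2]{BLRR}). The same formula holds for Laplace transforms when $\eta$ is a subordinator.

\section{On the support and its endpoints}\label{S2}

In this section $\law(\eta_1)\in D_\xi$ and $S:=\supp\law(V)$. For $\eta_t=t$, the set $S$ was found in part by Haas and Rivero \cite{HR}, and in full in \cite[Lemma 1]{BLM} by modifying sample paths. Patie and Savov \cite{PS} obtained it from the Wiener--Hopf factorization, and killed functionals are treated in \cite{BLRR}. We read off the endpoints of $S$ from the small-time behaviour of $\xi$, for all $\eta$ of finite variation at once.

We use the following facts about a real L\'evy process $X$, see \cite[Theorems 24.10, 43.20 and 47.1]{Sato}. If $X$ has finite variation, then $X_t/t$ tends a.s.\ to the drift as $t\downarrow0$ (Shtatland). If $X$ has infinite variation, then $\supp\law(X_1)=\R$, and $X_t/t$ has a.s.\ upper limit $+\infty$ and lower limit $-\infty$ as $t\downarrow0$ (Rogozin).

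The first lemma follows the conditioning argument of \cite{BLM}.

\begin{lemma}\label{lem-jumps}
If $\eta$ has infinite variation, then $S=\R$. If $\nu_\eta((0,\infty))>0$, then $S+[0,\infty)\subset S$. If $\nu_\eta((-\infty,0))>0$, then $S+(-\infty,0]\subset S$.
\end{lemma}

\begin{proof}
It suffices to prove the claims for the conditional law of $V$ given $\xi$. Conditionally, $I_t$ and $V-I_t$ are independent. By \eqref{eq-cond}, $I_t$ is infinitely divisible with Gaussian variance $\sigma_\eta^2\int_0^te^{-2\xi_s}ds$, and its L\'evy measure is the image of $\one_{s\le t}\,ds\,\nu_\eta(dy)$ under $(s,y)\mapsto e^{-\xi_s}y$. If $\eta$ has infinite variation, so does this triplet, and hence $I_t$ and $V$ have support $\R$.

If $0\ne y\in\supp\nu_\eta$ and $s<t$, then $z=e^{-\xi_s}y$ lies in the support of this L\'evy measure. Splitting off the compound Poisson factor belonging to a neighbourhood of $z$ shows that the support of $V$ is stable under adding $z$. Since $s$ is arbitrary and $e^{-\xi_s}\to0$, this closed set is stable under adding any nonnegative multiple of $y$.
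\end{proof}

\begin{lemma}\label{lem-boundary}
Let $\eta$ have finite variation and drift $a$, and let $x\in S$.
\begin{enumerate}
\item[(i)] We have $e^{-y}x\in S$ for $\nu_\xi$-almost every $y$.
\item[(ii)] Suppose that $(x-\varepsilon,x)\cap S=\emptyset$ for some $\varepsilon>0$. If $x=0$, then $a\ge0$. If $x\ne0$, then $\xi$ has finite variation and its drift $b$ satisfies $bx\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_t:=I_t+e^{-\xi_t}x$. In \eqref{eq-split} with $\tau=t$, the variable $V'$ is independent of $(I_t,\xi_t)$ and has $x$ in its support. As $S$ is closed, $X_t\in S$ a.s. By right-continuity this holds a.s.\ for all $t$ simultaneously.

(i) Almost surely $I$ and $\xi$ have no common jumps, so the compensation formula gives
\[
0=E\sum_{s:\,\Delta\xi_s\ne0}\one\{X_s\notin S\}
=\int_\R E\int_0^\infty\one\{I_{s-}+e^{-\xi_{s-}-y}x\notin S\}\,ds\,\nu_\xi(dy).
\]
For almost every $y$ the last indicator thus vanishes a.s.\ for almost all $s$. Let $s\downarrow0$ along such times.

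(ii) By Shtatland's theorem $\sum_{s\le t}|\Delta\eta_s|=o(t)$, so $I_t/t\to a$ a.s.\ as $t\downarrow0$. Since $X_t\to x$ within $S$, we have for all small $t$
\[
0\le\frac{X_t-x}{t}=a+o(1)-(1+o(1))\,x\,\frac{\xi_t}{t}.
\]
For $x=0$ this gives $a\ge0$. For $x\ne0$, Rogozin's theorem excludes infinite variation of $\xi$, and the right side then tends to $a-bx$.
\end{proof}

Replacing $\eta$ by $-\eta$ replaces $S$ by $-S$, so only the lower endpoint has to be described. The next theorem therefore contains all cases of \cite[Lemma 1 and Theorem 1]{BLM}.

\begin{theorem}\label{thm-support}
The set $S$ is a closed interval. Its lower endpoint $m$ is $-\infty$ if $\eta$ has infinite variation or $\nu_\eta((-\infty,0))>0$. Otherwise, let $a$ be the drift of $\eta$. Then $m=a/b$ if
\begin{equation}\label{eq-case}
\xi\text{ has finite variation and drift }b>0,\quad\text{and}\quad\nu_\xi(\{y:ay>0\})=0 .
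\end{equation}
If \eqref{eq-case} fails, then $m=0$ for $a\ge0$ and $m=-\infty$ for $a<0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-jumps}, $S$ is an interval except possibly when $\eta_t=at$ with $a\neq0$, say $a>0$. In that case suppose that $0\le\alpha<\beta$ are points of $S$ with $(\alpha,\beta)\cap S=\emptyset$. Lemma \ref{lem-boundary}(ii), applied to $\eta$ at $\beta$ and to $-\eta$ at $-\alpha$, gives $\alpha>0$ and $b\beta\le a\le b\alpha$. This is impossible, since $a>0$ and $\alpha<\beta$.

The first claim on $m$ is contained in Lemma \ref{lem-jumps}. In the remaining cases $I_t\ge a\int_0^te^{-\xi_s}ds$. Under \eqref{eq-case} we have $ae^{-\xi_s}\ge ae^{-bs}$, so $m\ge a/b$, while Lemma \ref{lem-boundary}(ii) at $x=m$ gives $m\le a/b$.

Next, suppose that $m$ is finite and nonzero. By Lemma \ref{lem-boundary}, $\xi$ has finite variation, $bm\le a$, and $my\le0$ for $\nu_\xi$-almost every $y$. If $m>0$, then $\xi$ drifts to $+\infty$ without positive jumps, so $b>0$ and hence $a>0$. If $m<0$, then $a<0$, as otherwise $V\ge0$, and hence $b>0$. In both cases \eqref{eq-case} holds.

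Thus $m\in\{0,-\infty\}$ when \eqref{eq-case} fails. If $a\ge0$, then $V\ge0$ and so $m=0$. If $a<0$, Lemma \ref{lem-boundary}(ii) excludes $m=0$.
\end{proof}

\section{Weak closedness of the range}\label{S3}

Let $(\rho_n)$ be a sequence in $D_\xi$. We realize $\xi$ and L\'evy processes $\eta^{(n)}$ with $\law(\eta_1^{(n)})=\rho_n$ independently on one probability space, and use the augmented filtration generated by all of them. The objects belonging to $\eta^{(n)}$ are denoted by $I^{(n)}$, $I^{(n)*}$ and $V^{(n)}$. Both steps of the proof rest on the following maximal inequality.

\begin{lemma}\label{lem-max}
If $\law(\eta_1)\in D_\xi$, then for all $K,r>0$
\[
P\big(I^*>(K+1)r\big)\le2P(|V|\ge r)+P(M>K).
\]
In particular, if $(V^{(n)})$ is tight, then so is $(I^{(n)*})$.
\end{lemma}

\begin{proof}
Let $\tau:=N\wedge\inf\{t:|I_t|>(K+1)r\}$. On the event $\{\sup_{t\le N}|I_t|>(K+1)r\}$, right-continuity and \eqref{eq-split} give
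\[
(K+1)r\le|I_\tau|\le|V|+M|V'| ,
\]
so $|V|\ge r$ or $|V'|\ge r$ or $M>K$. Since $V'$ has the law of $V$, the inequality follows as $N\to\infty$. For the last claim, choose first $K$ and then $r$ large.
\end{proof}

We show next that the graph of $\Phi_\xi$ is closed.

\begin{proposition}\label{prop-closed}
If $\rho_n\to\rho$ and $\Phi_\xi(\rho_n)\to\mu$ weakly, then $\rho\in D_\xi$ and $\Phi_\xi(\rho)=\mu$.
\end{proposition}

\begin{proof}
A weak limit of infinitely divisible laws is infinitely divisible, and the exponents converge locally uniformly \cite[Lemmas 7.7 and 7.8]{Sato}. So $\rho=\law(\eta_1)$ for a L\'evy process $\eta$, which we take independent of $\xi$. By \eqref{eq-cond} and bounded convergence, the finite-dimensional distributions of $I^{(n)}$ converge to those of $I$. For finite sets $F\subset[0,\infty)$ the portmanteau theorem therefore gives
\[
P\Big(\max_{t\in F}|I_t|>r\Big)\le\sup_nP(I^{(n)*}>r).
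\]
Letting $F$ increase to the nonnegative rationals and using Lemma \ref{lem-max}, we get $I^*<\infty$ a.s. By \eqref{eq-split},
\[
\sup_{s,s'\ge t}|I_s-I_{s'}|\le2e^{-\xi_t}(I')^*\longrightarrow0\quad\text{in probability as }t\to\infty,
\]
since $(I')^*$ has the law of $I^*$. The left side is nonincreasing in $t$, so it tends to $0$ a.s. Thus $V=\lim_tI_t$ exists, that is, $\rho\in D_\xi$.

Again by \eqref{eq-split}, $V^{(n)}-I_t^{(n)}$ is $e^{-\xi_t}$ times a copy of $V^{(n)}$. By tightness it tends to $0$ in probability as $t\to\infty$, uniformly in $n$. Hence, for $u\in\R$,
\[
\int_\R e^{iux}\mu(dx)=\lim_{n}Ee^{iuV^{(n)}}=\lim_{t}\lim_{n}Ee^{iuI_t^{(n)}}=\lim_tEe^{iuI_t}=Ee^{iuV}.\qedhere
\]
\end{proof}

The tightness step needs two standard facts. First, a sequence $(X_n)$ of random variables is tight if and only if $c_nX_n\to0$ in probability for all constants $c_n\ge0$ with $c_n\to0$ \cite[Lemma 4.9]{Kal}. Second, if $Y$ is a semimartingale and $H^{(n)}$ are adapted c\`agl\`ad processes with $\sup_{s}|H_s^{(n)}|\to0$ in probability, then $\int_0^1H^{(n)}_s\,dY_s\to0$ in probability. This is the basic continuity property of the stochastic integral \cite[Section II.4]{Pro}.

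\begin{proposition}\label{prop-tight}
If $(\Phi_\xi(\rho_n))$ is tight, then so is $(\rho_n)$.
\end{proposition}

\begin{proof}
Let $Y:=e^{\xi}$, a semimartingale which does not depend on $n$. Being independent, $\xi$ and $\eta^{(n)}$ have independent Brownian parts and a.s.\ no common jumps, so $[Y,I^{(n)}]=0$. Integration by parts gives
\begin{equation}\label{eq-parts}
\eta_1^{(n)}=\int_0^1Y_{s-}\,dI_s^{(n)}=Y_1I_1^{(n)}-\int_0^1I_{s-}^{(n)}\,dY_s .
\end{equation}
Let $0\le c_n\to0$. By Lemma \ref{lem-max}, $c_nI^{(n)*}\to0$ in probability. After multiplication by $c_n$, both terms on the right of \eqref{eq-parts} therefore tend to $0$ in probability. Hence $(\eta_1^{(n)})$ is tight.
\end{proof}

The main theorem now follows by compactness. In part (iii) the inverse exists because $\Phi_\xi^+$ is always injective. This is known from \cite[Remark 5.4]{BL}, and is proved again, independently of this section, in Theorem \ref{thm-positive}.

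\begin{theorem}\label{thm-main}
For every L\'evy process $\xi$ drifting to $+\infty$, the following hold with respect to weak convergence.
\begin{enumerate}
\item[(i)] The sets $R_\xi$ and $R_\xi^+$ are closed.
\item[(ii)] If $\Phi_\xi$ is injective, then $\Phi_\xi^{-1}:R_\xi\to D_\xi$ is continuous.
\item[(iii)] The mapping $(\Phi_\xi^+)^{-1}:R_\xi^+\to D_\xi^+$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Phi_\xi(\rho_n)\to\mu$. By Proposition \ref{prop-tight} and Prokhorov's theorem, every subsequence of $(\rho_n)$ has a weak limit point $\rho$. By Proposition \ref{prop-closed}, $\rho\in D_\xi$ and $\Phi_\xi(\rho)=\mu$. If all $\rho_n$ are carried by $[0,\infty)$, then so is $\rho$. This proves (i). In (ii) and (iii), injectivity leaves only one possible limit point $\rho$, so the whole sequence converges to it.
\end{proof}

\section{A martingale criterion for positive laws in the range}\label{S4}

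Let $\mu$ be a law on $[0,\infty)$ with Laplace transform $L$. Define $g_\mu$ on $(0,\infty)$ by
\begin{align*}
g_\mu(u)L(u)={}&\Big(\gamma_\xi-\frac{\sigma_\xi^2}{2}\Big)uL'(u)-\frac{\sigma_\xi^2}{2}u^2L''(u)\\
&-\int_\R\big(L(ue^{-y})-L(u)+uyL'(u)\one_{|y|\le1}\big)\,\nu_\xi(dy).
\end{align*}
By Taylor's formula and dominated convergence, $g_\mu$ is finite and continuous. Necessity of the condition below goes back to \cite[Remark 4.5]{BL}. Sufficiency was proved in \cite{BLM} by approximating the functions of a core for the generalized Ornstein--Uhlenbeck process. We obtain both directions from a Feynman--Kac martingale, a familiar tool for perpetual integrals (see e.g.\ \cite{SY}).

\begin{theorem}\label{thm-positive}
A subordinator $\eta$ satisfies $\law(\eta_1)\in D_\xi^+$ and $\Phi_\xi(\law(\eta_1))=\mu$ if and only if $\psi_\eta=g_\mu$ on $(0,\infty)$. Consequently $\Phi_\xi^+$ is injective, and $\mu\in R_\xi^+$ exactly when $g_\mu$ is the Laplace exponent of a subordinator.
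\end{theorem}

\begin{proof}
Fix $u>0$. The function $f(z):=L(ue^{-z})$ is smooth and bounded, and the generator of $\xi$ maps it to $-g_\mu(ue^{-z})f(z)$. Put $Z_t:=ue^{-\xi_t}$ and
\[
N_t:=L(Z_t)\exp\Big(\int_0^t\psi_\eta(Z_s)\,ds\Big)=E\big[e^{-uI_t}L(Z_t)\,\big|\,\xi\big]\in(0,1].
\]
By It\^o's formula,
\begin{equation}\label{eq-FK}
N_t-\int_0^t(\psi_\eta-g_\mu)(Z_s)\,N_s\,ds
\end{equation}
is a local martingale in the filtration of $\xi$.

Suppose that $V$ exists and has law $\mu$. By \eqref{eq-split}, $N_t=E[e^{-uV}\mid\xi_s,\,s\le t]$, so $N$ is a martingale. The integral in \eqref{eq-FK} is then a continuous local martingale of finite variation, and hence vanishes. Its right derivative at $t=0$ is $(\psi_\eta-g_\mu)(u)L(u)$, so $\psi_\eta(u)=g_\mu(u)$.

Conversely, suppose that $\psi_\eta=g_\mu$. Then $N$ is a bounded martingale. Let $I_\infty\in[0,\infty]$ be the increasing limit of $I_t$. Since $Z_t\to0$,
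\[
L(u)=N_0=\lim_{t\to\infty}E\big[e^{-uI_t}L(Z_t)\big]=Ee^{-uI_\infty}.
\]
Letting $u\downarrow0$ shows that $I_\infty<\infty$ a.s., and then $\law(I_\infty)=\mu$.
\end{proof}

\end{document}
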